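\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{ourclaim}{Claim}

\newcommand{\BS}{\mathbin{\backslash}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KS}{K\langle\!\langle\Sigma\rangle\!\rangle}
\newcommand{\QS}{\QQ\langle\!\langle\Sigma\rangle\!\rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rev}[1]{\widetilde{#1}}

\begin{document}
\sloppy

\title{Equivalence and regularity of unambiguous\\ grammars with unique category assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
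\maketitle

\begin{abstract}
No algorithm is known for testing whether two unambiguous context-free grammars
define the same language, or whether one such grammar defines a regular language.
This paper gives algorithms for both problems for unambiguous categorial grammars
with unique category assignment.
It is even enough that every category in the lexicon
is the only category of at least one symbol.
The same holds for unambiguous context-free grammars
in which every nonterminal symbol has a terminal symbol of its own.
No determinism is assumed, and no bound is imposed on recursion.
The equivalence test extends to ambiguous grammars of these kinds
if parse trees are counted or weighted.
It follows from a bound of $2^{O(n)}$ on the length of the shortest string
that receives different weights in two grammars of size $n$,
and this bound is optimal up to the constant in the exponent.
As a further consequence, for arbitrary unambiguous context-free grammars
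without empty rules and useless symbols,
equality of the sets of sentential forms
can be tested in randomized polynomial time.
\end{abstract}

\section{Introduction}

A grammar can be free of ambiguity in two senses:
each word may have only one syntactic category,
or each sentence may have only one parse.
The first restriction, for the categorial grammars
of Ajdukiewicz~\cite{Ajdukiewicz} and Bar-Hillel et al.~\cite{BGS},
was studied by Kanazawa~\cite{Kanazawa} from the point of view of learning.
Recently, Vishnikin and Okhotin~\cite{VO} showed that it costs surprisingly little.
Every context-free language is an inverse homomorphic image
of a language defined with \emph{unique category assignment},
so this class contains inherently ambiguous languages
and a hardest language in the sense of Greibach~\cite{Greibach}.

The second restriction is the subject of two old open problems.
Is equivalence of unambiguous context-free grammars decidable?
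Is it decidable whether such a grammar defines a regular language?
The first question is a special case of the \emph{multiplicity equivalence problem},
which asks whether two grammars give the same number of parse trees to every string.
That problem is open as well,
and is interreducible with equivalence of probabilistic pushdown automata~\cite{FJKW}.
For deterministic pushdown automata,
equivalence was proved decidable by S\'enizergues~\cite{Senizergues},
and regularity by Stearns~\cite{Stearns}.
An unambiguous grammar can also be compared with a given finite automaton~\cite{Semenov,SS}.
Some other special cases were treated by Raz~\cite{Raz};
see Clemente~\cite{Clemente} for a recent account of the area.

This paper shows that lexical unambiguity makes these problems decidable.
Multiplicity equivalence is decidable for all categorial grammars
with unique category assignment.
For those that are also structurally unambiguous,
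equivalence and regularity of the languages are decidable.
The proofs apply to a wider class, called \emph{keyed grammars}.
It allows any number of homographs,
as long as each category in the lexicon has one unambiguous word.
It also contains the context-free grammars with a keyword for each nonterminal symbol,
and, in particular, the \emph{anchored} grammars
used in grammatical inference~\cite{CF}.
Every context-free language without the empty string
is the restriction of the language of an anchored grammar to a subalphabet.
The two grammars being compared need not have the same keywords,
nor any correspondence between their nonterminal symbols.
The two problems for unrestricted unambiguous grammars are not solved here.

Keyed grammars are introduced in Section~\ref{section_definitions}.
Their essential property, established in Section~\ref{section_solving},
is that the equations of the grammar can be solved backwards, for the keys.
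After a change of variables, this turns the power series defined by the grammar
into a rational one.
That does not yet give an equivalence test,
because each of the two grammars requires its own change of variables,
and the transition from one to the other is, in general, not rational.

This obstacle is overcome in the next two sections.
In Section~\ref{section_quotients}, the quotients of the series
are arranged into a Hankel matrix,
which is shown to have small rank, provided that power series are allowed as scalars.
Section~\ref{section_comparison} contains the main argument.
If two series agree on all short strings,
then the linear relations in the Hankel matrix of the first
hold approximately for the second.
The second series is rational in its own variables,
and therefore the relations hold for it exactly.
These exact relations then force the agreement to continue.
The bound on the shortest distinguishing string
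is derived in Section~\ref{section_equivalence},
and regularity is handled in Section~\ref{section_regularity}.

Several ingredients are classical.
Hankel matrices and their use in minimizing weighted automata
are due to Sch\"utzenberger and Fliess, see~\cite{Fliess,BR}.
Linear algebra over a division ring was brought into equivalence problems
by Harju and Karhum\"aki~\cite{HK}.
Generic matrices were used for identity testing by Bogdanov and Wee~\cite{BW}.
The representation of rational expressions by linear matrices
follows Cohn~\cite{Cohn}.

\section{Definitions}\label{section_definitions}

Throughout the paper, $\Sigma$ is an alphabet of $m$ symbols.
Adding an unused symbol if necessary, assume that $m \geqslant 2$.
For a field $K$ of characteristic zero,
$\KS$ is the ring of formal series $f=\sum_{w \in \Sigma^*} (f,w)\, w$
with coefficients $(f,w) \in K$, in which the symbols of $\Sigma$ do not commute.
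The \emph{order} of a series, $\ord f$,
is the least length of a string with a nonzero coefficient, and $\ord 0=\infty$.
A square matrix over $\KS$ is invertible if and only if its constant term is invertible.
The \emph{quotient} of $f$ by a string $u$ is $u^{-1}f=\sum_v (f,uv)\, v$.

\begin{definition}
A \emph{weighted grammar} is a context-free grammar $G=(\Sigma, N, R, S)$
with a positive rational weight $\omega(A \to \alpha)$ attached to each rule.
It is assumed that there are no rules $A \to \varepsilon$,
that the rules of the form $A \to B$ contain no cycle,
and that every nonterminal symbol generates at least one string.
The weight of a parse tree is the product of the weights of its rules.
For $A \in N$, the series $Y_A \in \QS$ maps each string
to the total weight of its parse trees with root $A$.
The series defined by $G$ is $Y_S$.
The \emph{size} of $G$ is $m$ plus the total length of the right-hand sides of its rules.
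\end{definition}

Letting $Y_a=a$ for $a \in \Sigma$, these series satisfy the equations
\begin{equation}\label{eq_grammar}
	Y_A=\sum_{A \to x_1 \ldots x_k \in R} \omega(A \to x_1 \ldots x_k)\; Y_{x_1} \cdots Y_{x_k}
	\qquad (A \in N).
\end{equation}
If all weights are 1, then $Y_S$ counts parse trees.
If the grammar is also unambiguous, then $Y_S$ is the characteristic series of its language.

\subsection{Categorial grammars}

\emph{Categories} are built from finitely many primitive categories:
if $A$ and $B$ are categories, then $A/B$ and $B \BS A$ are categories,
called \emph{functors} with \emph{result} $A$ and \emph{argument} $B$.
A \emph{categorial grammar} assigns finitely many categories to each symbol,
written $a \triangleright A$, and specifies a target category $S$.
It has \emph{unique category assignment}
if no symbol receives more than one category.

A categorial grammar is identified with the context-free grammar
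whose nonterminal symbols are the subformulas of the assigned categories,
and whose rules are
\begin{equation*}
	A \to a \quad (\text{for } a \triangleright A),
	\qquad
	A \to (A/B)\;\; B,
	\qquad
	A \to B \;\; (B \BS A).
\end{equation*}
Categories that generate no strings are removed, together with all rules involving them.
The trivial case of the empty language is disregarded.
Parse trees of this grammar are exactly the reduction trees of the categorial grammar,
and its size is linear in the size of the lexicon.

\subsection{Keyed grammars}

\begin{definition}
A weighted grammar is \emph{keyed} if its nonterminal symbols
can be listed as $A_1, \ldots, A_h$ and given pairwise distinct \emph{keys}
$\kappa_1, \ldots, \kappa_h \in \Sigma \cup N$, so that, for every $i$:
\begin{enumerate}
\item
	$\kappa_i$ has exactly one occurrence in the right-hand sides of all rules for $A_i$,
	and $\kappa_i \neq A_i$;
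\item
	for $j>i$, the key $\kappa_j$ does not occur in the rules for $A_i$, and $\kappa_j \neq A_i$.
\end{enumerate}
A grammar is \emph{anchored} if every nonterminal symbol $A$ has a rule $A \to a$,
where the symbol $a \in \Sigma$ occurs in no other rule.
\end{definition}

Suppose that each nonterminal symbol has a rule
containing a terminal symbol that occurs only once in the whole grammar.
Then the grammar is keyed, with these terminal symbols as keys, in any order.
In particular, anchored grammars are keyed.
In a categorial grammar, many nonterminal symbols have no terminal symbols in their rules,
but keys can still be found.

\begin{proposition}\label{categorial_keyed}
Assume that, in a categorial grammar, every category assigned to some symbol
is the only category of at least one symbol.
Then the grammar is keyed.
In particular, every grammar with unique category assignment is keyed.
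\end{proposition}
\begin{proof}
If a category $A$ is assigned to some symbol,
let its key be a symbol that has no category other than $A$.
For every other category $A$, let its key be a longest functor
among those with result $A$ that remain in the grammar.
The keys are distinct, because each of them determines its category.
List the categories of the second kind first, by increasing length of their keys,
and then those of the first kind.

A terminal key occurs only once in the grammar, so it meets both conditions.
Now let the key of $A$ be a functor $C$.
The rules for $A$ consist of functors with result $A$ and of their arguments.
All these arguments, as well as $A$ itself, are shorter than $C$.
So they are different from $C$ and from all later keys.
Each functor with result $A$ is the functor of exactly one rule,
and those other than $C$ are not keys.
\end{proof}

The next example shows that equivalent keyed grammars may have unrelated structure.

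\begin{example}\label{example_hidden}
The following grammar is keyed, with the order $S, T, B$ and with the keys $T, c, b$.
\begin{equation*}
	S \to BS \ | \ T, \qquad
	T \to aT \ | \ aBT \ | \ c, \qquad
	B \to aBB \ | \ b
\end{equation*}
The language of $B$ is not regular.
However, $Y_B=b+aY_B^2$ implies $(1-a-aY_B)(1-Y_B)=1-a-b$, and hence
\begin{equation*}
	Y_S=(1-Y_B)^{-1}(1-a-aY_B)^{-1}c=(1-a-b)^{-1}c.
\end{equation*}
Thus the grammar is unambiguous,
and is equivalent to the keyed grammar $S \to aS \ | \ bS \ | \ c$.
\end{example}

\section{Solving a grammar for its keys}\label{section_solving}

In Example~\ref{example_hidden}, the keys can be expressed through the other symbols:
$Y_T=Y_S-Y_BY_S$, $c=Y_T-aY_T-aY_BY_T$ and $b=Y_B-aY_B^2$.
If $a$, $Y_B$ and $Y_S$ are taken as new independent variables,
then everything becomes a polynomial.
In general, division is needed as well,
and the complexity of the resulting expressions is measured as follows.

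\begin{definition}
Let $z=(z_1, \ldots, z_k)$ be series with zero constant terms.
A \emph{pencil over $z$} is a square matrix $P=P_0+\sum_j z_j P_j$,
where $P_0, \ldots, P_k$ are matrices over $K$.
A matrix of series has \emph{size at most $s$ over $z$} if it equals $UP^{-1}V$,
where $U$ and $V$ are matrices over $K$,
and $P$ is a pencil over $z$ of order at most $s$, with $P_0$ invertible.
A single series is regarded as a $1 \times 1$ matrix.
\end{definition}

\begin{lemma}\label{size_lemma}
Let $M$ and $M'$ have sizes at most $s$ and $s'$ over $z$.
Then $M+M'$ and $MM'$, whenever defined, have size at most $s+s'$.
If $M$ is of order $k$ and has an invertible constant term,
then $M^{-1}$ has size at most $s+k$.
A $k \times l$ matrix with all entries of size at most $s$ has size at most $kls$.
\end{lemma}
\begin{proof}
Let $M=UP^{-1}V$ and $M'=U'P'^{-1}V'$.
For the sum, the product and the inverse, use the pencils
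\begin{equation*}
	\begin{pmatrix} P & 0 \\ 0 & P' \end{pmatrix}, \qquad
	\begin{pmatrix} P & -VU' \\ 0 & P' \end{pmatrix}, \qquad
	\begin{pmatrix} P & V \\ U & 0 \end{pmatrix}.
\end{equation*}
The inverse of the second has the upper right block $P^{-1}VU'P'^{-1}$.
The inverse of the third has the lower right block $-M^{-1}$.
The last assertion follows by writing a matrix as a sum of matrices with one nonzero entry.
\end{proof}

Constants have size 1, and each $z_j$ has size at most 2.

\begin{definition}
Series $y_1, \ldots, y_m \in \KS$ are called \emph{coordinates}
if their constant terms are zero and their linear parts are linearly independent.
A series $f$ is \emph{parametrized with size $s$} if there are coordinates $y$,
such that $f$ and all symbols $a \in \Sigma$ have size at most $s$ over $y$.
\end{definition}

Let $\Gamma=\{1, \ldots, m\}$.
For $w=j_1 \ldots j_k \in \Gamma^*$, denote $y^w=y_{j_1} \cdots y_{j_k}$.
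If $y$ are coordinates, then every series has a unique expansion
$\sum_{w \in \Gamma^*} c_w y^w$, with $c_w \in K$,
which is obtained degree by degree.
The least length of $w$ with $c_w \neq 0$ is the order of the series.

To solve an equation for its key, one has to divide by the neighbours of the key.
They have zero constant terms, and so the origin has to be moved first.
Let $t$ be a new commuting variable.
For $f \in \QS$, denote by $f^\sharp$
the result of substituting $t+a$ for every symbol $a \in \Sigma$.
The coefficient at $t^i w$ in $f^\sharp$
is a linear combination of the coefficients of $f$ at strings of length $i+|w|$.
Hence, $f \mapsto f^\sharp$ is a well-defined ring homomorphism
into the series with coefficients in $\QQ[[t]]$.
It is injective, because setting $t=0$ restores $f$.

\begin{lemma}\label{parametrization_lemma}
For a keyed grammar of size $n$,
the series $Y_S^\sharp$ is parametrized with size $2^{O(n)}$ over the field $K=\QQ((t))$.
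For an anchored grammar of size $n$,
the series $Y_S$ is parametrized with size $O(n)$ over $K=\QQ$.
\end{lemma}
\begin{proof}
For $x \in \Sigma \cup N$, denote $\widehat{x}=Y_x^\sharp$.
These series satisfy the equations~\eqref{eq_grammar}.
The constant term of $\widehat{x}$ is $\sum_w (Y_x,w)\, t^{|w|}$.
It is nonzero, since the weights are positive and $x$ generates some string.
So every $\widehat{x}$ is invertible in $\KS$.

Exactly $m$ symbols in $\Sigma \cup N$ are not keys.
Let $y_1, \ldots, y_m$ be their series with the constant terms subtracted.
Then $\widehat{x}$ has size at most 3 over $y$ for each of these symbols $x$.
The equation for $A_i$ is of the form
$\widehat{A}_i=\omega\, p\, \widehat{\kappa}_i\, q+e$,
where $p$ and $q$ are products of series $\widehat{x}$,
and $e$ is a linear combination of such products.
Therefore,
\begin{equation*}
	\widehat{\kappa}_i=\omega^{-1}\, p^{-1} (\widehat{A}_i-e)\, q^{-1}.
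\end{equation*}
By the definition of keys, the only keys on the right-hand side
are among $\kappa_1, \ldots, \kappa_{i-1}$.
Let $n_i \geqslant 1$ be the total length of the right-hand sides of the rules for $A_i$.
If all series on the right have size at most $s$, then, by Lemma~\ref{size_lemma},
$\widehat{\kappa}_i$ has size at most $(n_i+3)s \leqslant 4^{n_i}s$.
By induction, all series $\widehat{x}$ have size at most $3 \cdot 4^n$ over $y$,
and each symbol $a=\widehat{a}-t$ has size at most $3 \cdot 4^n+1$.

In particular, every symbol of $\Sigma$ is a power series in $y$.
Then the $m$ linear parts of $y_1, \ldots, y_m$ span all linear forms,
and so $y$ are coordinates.

In an anchored grammar, $p=q=1$, and no key occurs in the rules of another nonterminal symbol.
The same argument then works without substituting $t+a$ for $a$,
and gives size $O(n)$.
\end{proof}

\section{Quotients of a parametrized series}\label{section_quotients}

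The coordinates found in Lemma~\ref{parametrization_lemma} depend on the grammar.
The quotients $u^{-1}f$, on the other hand, depend only on the series.
The goal of this section is to describe all quotients of a parametrized series
by one small pencil.

Denote by $\rev{f}$ the series $f$ with all strings reversed,
so that $\rev{fg}=\rev{g}\rev{f}$.
If $y$ are coordinates, then so are $\rev{y}=(\rev{y}_1, \ldots, \rev{y}_m)$.
If $f$ has size at most $s$ over $y$, then $\rev{f}$ has size at most $s$ over $\rev{y}$,
as seen by transposing the pencil.

Let $\Lambda$ be the ring of formal series in pairs of strings $u \otimes v$,
with the product $(u \otimes v)(u' \otimes v')=uu' \otimes vv'$.
The definition of size and Lemma~\ref{size_lemma} apply to $\Lambda$ without change.
All quotients of $f$ are recorded in the single element
\begin{equation*}
	\Delta(f)=\sum_{u,v \in \Sigma^*} (f,uv)\; u \otimes \rev{v}
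	=\sum_{u \in \Sigma^*} u \otimes \rev{u^{-1}f}.
\end{equation*}

\begin{lemma}\label{delta_lemma}
Let $f$ be parametrized with size $s$ in coordinates $y$.
Then $\Delta(f)$ has size $O(m^2s^3)$
over the $2m$ elements $y_j \otimes 1$ and $1 \otimes \rev{y}_j$.
\end{lemma}
\begin{proof}
Let $\Theta(g)=\Delta(g)-1 \otimes \rev{g}$ be the part of $\Delta(g)$ with $u \neq \varepsilon$.
Make $\Lambda$ a bimodule over $\KS$ by setting $g \cdot \xi \cdot h=(g \otimes \rev{h})\xi$.
A nonempty prefix of a concatenation ends either in the first factor or in the second,
and therefore
\begin{equation*}
	\Theta(gh)=\Theta(g) \cdot h+g \cdot \Theta(h).
\end{equation*}
Also, $\Theta$ is linear, $\Theta(1)=0$, and $\Theta(a)=a \otimes 1$ for $a \in \Sigma$.

Let $g=UP^{-1}V$ be a series of size at most $s$, with $P=P_0+\sum_j y_jP_j$.
Applying $\Theta$ to the entries of $PP^{-1}=1$ gives
$\Theta(P^{-1})=-P^{-1} \cdot \Theta(P) \cdot P^{-1}$.
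Hence,
\begin{equation*}
	\Theta(g)=\sum_{j=1}^m F_j(g)\, \Theta(y_j),
	\quad \text{where} \quad
	F_j(g)=-\sum_{k,l} (P_j)_{kl}\; (UP^{-1})_k \otimes \rev{(P^{-1}V)_l}.
\end{equation*}
Each $F_j(g)$ has size at most $2s^3$.
Its constant term is $-UP_0^{-1}P_jP_0^{-1}V$,
which is the coefficient at $y_j$ in the expansion of $g$.

Take for $g$ all symbols $a \in \Sigma$.
This gives a system of $m$ linear equations $a \otimes 1=\sum_j F_j(a)\Theta(y_j)$.
The constant term of its matrix $F=(F_j(a))_{a,j}$
expresses the symbols through the linear parts of the coordinates, and so it is invertible.
Solving for $\Theta(y_j)$ and then taking $g=f$ yields
\begin{equation*}
	\Delta(f)=1 \otimes \rev{f}
	+\big(F_1(f), \ldots, F_m(f)\big)\; F^{-1}\; (a \otimes 1)_{a \in \Sigma},
\end{equation*}
where the last factor is a column.
The bound follows from Lemma~\ref{size_lemma}.
\end{proof}

Now fix coordinates $y$, and expand the left component of $\Delta(g)$ in these coordinates.
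For each $w \in \Gamma^*$, this defines a linear operator $T_w$ on $\KS$:
\begin{equation*}
	\Delta(g)=\sum_{w \in \Gamma^*} y^w \otimes T_w g.
\end{equation*}
The operators $T_w$ are defined on all series,
including those parametrized in other coordinates.

\begin{lemma}\label{T_lemma}
The operators $T_w$ have the following properties.
\begin{enumerate}\renewcommand{\theenumi}{\Roman{enumi}}
\item\label{T_span}
	For every series $g$ and every $\ell \geqslant 0$,
	the series $T_w g$ with $|w| \leqslant \ell$
	span the same space over $K$ as the series $\rev{u^{-1}g}$ with $|u| \leqslant \ell$.
	In particular, $\ord T_w g \geqslant \ord g-|w|$.
\item\label{T_linear}
	Let $\Delta(g)$ have size at most $r$ over $y_j \otimes 1$ and $1 \otimes \rev{y}_j$.
	Then there are a row $\alpha$, square matrices $B_1, \ldots, B_m$ and a column $\beta$
	over $\KS$, of dimension at most $r$,
	such that $T_w g=\alpha B_{j_1} \cdots B_{j_k} \beta$ for all $w=j_1 \ldots j_k$.
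\item\label{T_size}
	Let $y'$ be any coordinates,
	and let $\Delta(g)$ have size at most $r$ over $y'_j \otimes 1$ and $1 \otimes \rev{y'_j}$.
	Then $T_w g$ has size at most $r(|w|+1)$ over $\rev{y'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{T_span})
The expansion of a string $u$ in the coordinates $y$ involves only $y^w$ with $|w| \geqslant |u|$.
Hence, $T_w g$ is a linear combination of the series $\rev{u^{-1}g}$ with $|u| \leqslant |w|$.
Conversely, $\rev{u^{-1}g}=\sum_{|w| \leqslant |u|} (y^w,u)\, T_w g$.

(\ref{T_linear})
Write the pencil for $\Delta(g)=UP^{-1}V$ as $P=1 \otimes Q-\sum_j (y_j \otimes 1)P_j$,
where $Q$ is an invertible matrix over $\KS$.
Expanding $P^{-1}$ as a geometric series gives the formula,
with $\alpha=U$, $B_j=Q^{-1}P_j$ and $\beta=Q^{-1}V$.

(\ref{T_size})
For $w=j_1 \ldots j_k$, consider matrices over $K$ with rows and columns numbered $0, \ldots, k$.
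Let $\mu(y_j)$ have 1 in the positions $(i-1,i)$ with $j_i=j$, and 0 elsewhere.
These matrices are strictly upper triangular,
so $\mu$ extends to a homomorphism on $\KS$.
The entry $(0,k)$ of $\mu(h)$ is the coefficient at $y^w$ in $h$.
Therefore, the homomorphism $u \otimes v \mapsto \mu(u)v$
maps $\Delta(g)$ to a matrix over $\KS$ whose entry $(0,k)$ is $T_w g$.

This homomorphism maps the pencil for $\Delta(g)$
to a pencil over $\rev{y'}$ of order at most $r(k+1)$.
Each $\mu(y'_j)$ is strictly upper triangular.
So the constant term of the new pencil is block triangular,
with the old constant term in each diagonal block, and is thus invertible.
\end{proof}

\section{Comparing two parametrized series}\label{section_comparison}

Part~\ref{T_linear} of Lemma~\ref{T_lemma} describes a finite weighted automaton,
whose weights are themselves power series.
In order to apply linear algebra to this automaton,
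its weights are mapped to a division ring.

For $d \geqslant 2$ and for each $a \in \Sigma$, let $Z_a$ be a $d \times d$ matrix,
such that the entries of all these matrices are distinct commuting variables.
Let $\mathbb{F}$ be the field of rational functions in these variables over $K$.

\begin{oldtheorem}[Amitsur~\cite{Amitsur}; see~\cite{Rowen}]
The $K$-algebra generated by the matrices $Z_a$
is contained in a division subring $E$ of the ring of $d \times d$ matrices over $\mathbb{F}$.
\end{oldtheorem}

Let $D=E((\tau))$ be the division ring of Laurent series in a central variable $\tau$.
For $x \in D$, denote by $\val x$ the least exponent of $\tau$ in $x$, with $\val 0=\infty$.
For a matrix, $\val$ is the minimum over its entries,
so that $\val (MM') \geqslant \val M+\val M'$.
The substitution $a \mapsto \tau Z_a$ defines a homomorphism $\pi \colon \KS \to E[[\tau]]$.
It satisfies
\begin{equation}\label{eq_val_ord}
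	\val \pi(g) \geqslant \ord g,
	\quad \text{with equality if } \ord g<d.
\end{equation}
Indeed, if $|w|<d$, then the matrices $Z_a$ can be specialized
so that one entry of the homogeneous part of degree $|w|$ equals $(g,w)$,
just as in the proof of part~\ref{T_size} of Lemma~\ref{T_lemma}.

The following lemma says that a matrix of small size cannot be very close to a singular matrix
without being singular.
It is important that the bound depends neither on $d$ nor on the coordinates.

\begin{lemma}\label{gap_lemma}
Let $M$ be a $k \times k$ matrix over $\KS$ of size at most $s$ over some coordinates $y$.
If $\pi(M)$ is invertible over $D$, then $\val \pi(M)^{-1} \geqslant -(s+k)$.
\end{lemma}
\begin{proof}
Let $M=UP^{-1}V$,
and let $L=\left(\begin{smallmatrix} P & V \\ U & 0 \end{smallmatrix}\right)$.
This is a pencil over $y$ of some order $n \leqslant s+k$.
The matrix $\pi(L)$ is invertible over $D$, and $-\pi(M)^{-1}$ is a block of its inverse.
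Every nonzero element of $E[[\tau]]$ is a power of $\tau$ times a unit.
So, by elimination with pivots of least valuation,
\begin{equation*}
	\pi(L)=C\, \operatorname{diag}(\tau^{e_1}, \ldots, \tau^{e_n})\, C',
\end{equation*}
where $e_i \geqslant 0$, and $C$ and $C'$ are invertible over $E[[\tau]]$.
It is sufficient to prove that $\sum_i e_i \leqslant n$.

Regard $\pi(L)$ as a matrix of order $nd$ over the commutative ring $\mathbb{F}[[\tau]]$.
Its determinant has order $d\sum_i e_i$ in $\tau$.
On the other hand, this determinant is the value of a nonzero polynomial $p$ over $K$,
of degree at most $nd$, at the entries of $\pi(y_1), \ldots, \pi(y_m)$.
Here $\pi(y_j)=\tau Z'_j+O(\tau^2)$,
where the matrices $Z'_j$ are obtained from the matrices $Z_a$ by an invertible linear change.
The entries of the matrices $Z'_j$ are therefore algebraically independent over $K$.
Hence, the order of the determinant in $\tau$ is the least degree of a monomial in $p$,
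which is at most $nd$.
\end{proof}

Next comes the usual rank argument for Hankel matrices, carried out over $D$.
For a function $H \colon \Gamma^* \times \Gamma^* \to D$
and for finite lists of strings $I$ and $J$,
let $H[I,J]$ be the matrix of values $H(u,v)$ with $u \in I$ and $v \in J$.
A single string stands for a one-element list.
For $j \in \Gamma$, the lists $Ij$ and $jJ$ are obtained
by appending $j$ to all strings in $I$, and by prepending it to all strings in $J$.

\begin{lemma}\label{hankel_lemma}
Let $\Delta(f)$ have size at most $r$ over $y_j \otimes 1$ and $1 \otimes \rev{y}_j$,
and let $H(u,v)=\pi(T_{uv}f)$.
Then there are lists $I$ and $J$, each consisting of $\rho \leqslant r$ strings of length less than $r$,
such that $M=H[I,J]$ is invertible over $D$, and
\begin{equation}\label{eq_hankel}
	H(u,v)=H[u,J]\; M^{-1}\, H[I,v] \qquad (\text{for all } u,v \in \Gamma^*).
\end{equation}
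\end{lemma}
\begin{proof}
By Lemma~\ref{T_lemma}(\ref{T_linear}), $H(u,v)=\alpha_u \beta_v$,
where the row $\alpha_u$ and the column $\beta_v$ over $D$ have dimension at most $r$,
$\alpha_{uj}=\alpha_u \pi(B_j)$ and $\beta_{jv}=\pi(B_j)\beta_v$.
The left span of the rows $\alpha_u$ with $|u| \leqslant i$
strictly grows with $i$ until it stabilizes, which happens for some $i<r$.
The same holds for the right span of the columns.
So the infinite matrix $H$ has some rank $\rho \leqslant r$,
which is already attained on strings of length less than $r$.
Choose an invertible submatrix $M$ of order $\rho$ there.
Adding one more row and one more column cannot increase the rank,
and this is the equality~\eqref{eq_hankel}.
\end{proof}

The case $\rho=0$ is allowed here and below; all products through empty matrices are then zero.

\begin{lemma}[Main lemma]\label{main_lemma}
Let $f$ and $f'$ be two distinct series in $\KS$,
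each parametrized with size $s$, possibly in different coordinates.
Then $\ord (f-f')=O(m^{14}s^{21})$, with an absolute constant.
\end{lemma}
\begin{proof}
Let $y$ and $y'$ be the coordinates for $f$ and for $f'$.
By Lemma~\ref{delta_lemma}, there is a number $r=O(m^2s^3)$
that bounds the sizes of $\Delta(f)$ and $\Delta(f')$,
each over its own coordinates.
Let $\nu=\ord(f-f')$, and suppose, for the sake of contradiction, that $\nu>200r^7$.
Choose $d>\nu$, and let
\begin{equation*}
	\lambda=3r^4, \qquad \ell=2r+3\lambda+1 \leqslant 12r^4.
\end{equation*}

The operators $T_w$ are taken in the coordinates $y$ of the \emph{first} series,
and are applied to both series:
\begin{equation*}
	H(u,v)=\pi(T_{uv}f), \qquad H'(u,v)=\pi(T_{uv}f').
\end{equation*}
All these values have non-negative valuation.
By Lemma~\ref{T_lemma}(\ref{T_span}),
\begin{equation}\label{eq_close}
	\val \big(H(u,v)-H'(u,v)\big) \geqslant \nu-|uv|.
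\end{equation}
Take $I$, $J$ and $M=H[I,J]$ from Lemma~\ref{hankel_lemma} for $f$,
and let $M'=H'[I,J]$.

\begin{ourclaim}\label{claim_inverse}
The matrix $M'$ is invertible.
Both $M^{-1}$ and $M'^{-1}$ have valuation at least $-\lambda$,
and $\val(M^{-1}-M'^{-1}) \geqslant \nu-2r-2\lambda$.
\end{ourclaim}
\begin{proof}
By Lemma~\ref{T_lemma}(\ref{T_size}),
each entry of $M$ is the image of a series of size at most $2r^2$ over $\rev{y}$.
So $M$ is the image of a matrix of size at most $2r^4$,
and Lemma~\ref{gap_lemma} gives $\val M^{-1} \geqslant -(2r^4+r) \geqslant -\lambda$.
By~\eqref{eq_close}, $\val(M-M') \geqslant \nu-2r>\lambda$.
Hence, in $M'=M\big(1-M^{-1}(M-M')\big)$,
the second factor is inverted by a geometric series over $E[[\tau]]$,
and $\val M'^{-1} \geqslant -\lambda$.
The last estimate follows from $M^{-1}-M'^{-1}=M^{-1}(M'-M)M'^{-1}$.
\end{proof}

So far, nothing has been used about the second series except that it is close to the first.
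Its own parametrization is used in the next step.

\begin{ourclaim}\label{claim_exact}
For all $u$ and $v$ of length at most $\ell$,
\begin{equation}\label{eq_hankel_second}
	H'(u,v)=H'[u,J]\; M'^{-1}\, H'[I,v].
\end{equation}
\end{ourclaim}
\begin{proof}
Let $e$ be the difference between the two sides.
The corresponding difference for $H$ is zero by~\eqref{eq_hankel}.
Comparing the two expressions factor by factor,
using~\eqref{eq_close} and Claim~\ref{claim_inverse}, gives
\begin{equation*}
	\val e \geqslant \nu-2\ell-2\lambda>170r^7.
\end{equation*}
Suppose that $e \neq 0$. Then the matrix
\begin{equation*}
	\begin{pmatrix} M' & H'[I,v] \\ H'[u,J] & H'(u,v) \end{pmatrix}
\end{equation*}
is invertible, and $e^{-1}$ is an entry of its inverse.
This matrix has order at most $2r$.
By Lemma~\ref{T_lemma}(\ref{T_size}), each of its entries
is the image of a series of size at most $r(2\ell+1) \leqslant 25r^5$
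over the coordinates $\rev{y'}$.
Then Lemma~\ref{gap_lemma} implies $\val e \leqslant 100r^7+2r$, a contradiction.
\end{proof}

The estimate~\eqref{eq_close} loses one unit for each symbol of $uv$.
Now that both series satisfy exact relations,
it can be replaced by an estimate in which the loss does not accumulate.

\begin{ourclaim}\label{claim_uniform}
$\val \pi\big(T_w(f-f')\big) \geqslant \nu-2r-3\lambda$
for all $w$ with $|w| \leqslant \ell$.
\end{ourclaim}
\begin{proof}
For each partition $w=uv$, consider the hybrid value
\begin{equation*}
	X(u,v)=H[u,J]\; M^{-1}\, H'[I,v].
\end{equation*}
By~\eqref{eq_hankel} and~\eqref{eq_hankel_second},
the two extreme partitions satisfy
\begin{align*}
	H(w,\varepsilon)-X(w,\varepsilon)
		&=H[w,J]\, M^{-1} \big(H[I,\varepsilon]-H'[I,\varepsilon]\big), \\
	X(\varepsilon,w)-H'(\varepsilon,w)
		&=\big(H[\varepsilon,J]\, M^{-1}-H'[\varepsilon,J]\, M'^{-1}\big) H'[I,w].
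\end{align*}
Both differences have valuation at least $\nu-2r-2\lambda$.

Now let $w=ujv$, with $j \in \Gamma$, and move the point of partition across $j$.
The values of $H$ and $H'$ depend only on the concatenation of their arguments.
Denote $C_j=H[I,jJ]=H[Ij,J]$ and $C'_j=H'[Ij,J]$.
Again by~\eqref{eq_hankel} and~\eqref{eq_hankel_second},
\begin{equation*}
	H[uj,J]=H[u,J]\, M^{-1} C_j,
	\qquad
	H'[I,jv]=C'_j\, M'^{-1} H'[I,v],
\end{equation*}
where the second equality applies because the strings in $Ij$ have length at most $r \leqslant \ell$.
Therefore,
\begin{equation*}
	X(uj,v)-X(u,jv)=H[u,J]\, M^{-1} \big(C_jM^{-1}-C'_jM'^{-1}\big) H'[I,v].
\end{equation*}
Since $\val(C_j-C'_j) \geqslant \nu-2r$,
the bracket has valuation at least $\nu-2r-2\lambda$ by Claim~\ref{claim_inverse}.
So the whole difference has valuation at least $\nu-2r-3\lambda$.

The sum of all these differences is
$H(w,\varepsilon)-H'(\varepsilon,w)=\pi\big(T_w(f-f')\big)$.
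\end{proof}

To finish the proof of the lemma,
take a string of length $\nu$ with a nonzero coefficient in $f-f'$,
and let $u$ be its prefix of length $\ell$.
The series $g=\rev{u^{-1}(f-f')}$ has order exactly $\nu-\ell$,
and so $\val \pi(g)=\nu-\ell$ by~\eqref{eq_val_ord}.
But, by Lemma~\ref{T_lemma}(\ref{T_span}),
$g$ is a linear combination over $K$ of the series $T_w(f-f')$ with $|w| \leqslant \ell$.
Then Claim~\ref{claim_uniform} gives
$\val \pi(g) \geqslant \nu-2r-3\lambda=\nu-\ell+1$.
This contradiction shows that $\nu \leqslant 200r^7$.
\end{proof}

\section{The equivalence problem}\label{section_equivalence}

For keyed grammars, the main lemma applies to the shifted series $f^\sharp$.
It remains to return to the original series.
This step holds for all weighted grammars, and uses only commutative algebra,
namely the following standard form of B\'ezout's inequality.

\begin{oldtheorem}[see Heintz~\cite{Heintz} and Fulton~\cite{Fulton}]\label{bezout}
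Over $\mathbb{C}$, every irreducible component of the set of common zeros
of polynomials of degrees $k_1, \ldots, k_h \geqslant 1$
has degree at most $k_1 \cdots k_h$.
If a polynomial $p$ does not vanish identically on an irreducible curve $\mathcal{C}$,
then its order of vanishing on $\mathcal{C}$ at a smooth point
is at most $\deg p \cdot \deg \mathcal{C}$.
\end{oldtheorem}

\begin{lemma}\label{unshift_lemma}
Let $f$ and $f'$ be defined by weighted grammars of total size $n$,
and let $w$ have a nonzero coefficient in $(f-f')^\sharp$.
Then $\ord(f-f') \leqslant |w|+(2|w|n^2+1)2^n$.
\end{lemma}
\begin{proof}
Consider the two grammars together, with disjoint sets of nonterminal symbols.
As before, let $\widehat{x}=Y_x^\sharp$,
and let $c_A \in \QQ[[t]]$ be the constant term of $\widehat{A}$.
Taking constant terms in~\eqref{eq_grammar} gives a commutative polynomial system $c=\Phi(t,c)$.
Let $\mathcal{J}=1-\partial\Phi/\partial c$ and $\delta=\det \mathcal{J}$.
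At the point $t=0$, $c=0$, only rules of the form $A \to B$ contribute to $\partial\Phi/\partial c$.
They contain no cycle, so this matrix is nilpotent there, and $\delta(0,0)=1$.
As polynomials in $t$ and $c$,
the determinant $\delta$ has degree at most $n^2$,
and the entries of the adjugate of $\mathcal{J}$ have degree at most $n^2-n$.

It is claimed that, for every nonempty string $u$ and every symbol $x$,
the value $\delta^{2|u|-1}(\widehat{x},u)$
is a polynomial in $t$ and $c$ of degree at most $(2|u|-1)n^2$.
This is clear for $x \in \Sigma$.
For nonterminal symbols, use induction on $|u|$,
and compare the coefficients at $u$ in~\eqref{eq_grammar}.
Move to the left-hand side all terms in which one nonterminal symbol receives the whole of $u$.
The left-hand side becomes $\mathcal{J}$ times the column of values $(\widehat{A},u)$.
In each remaining term, either $u$ is split into at least two nonempty pieces,
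or $u$ is a single symbol matched by a terminal symbol.
The other factors of the term, at most $n$ in number, are constant terms, that is, $t$ or $c_B$.
By the induction hypothesis, multiplying such a term by $\delta^{2|u|-2}$
gives a polynomial of degree at most $(2|u|-2)n^2+n$.
Multiplying the system by the adjugate of $\mathcal{J}$ proves the claim.

Since $\delta(t,c(t))$ is a unit in $\QQ[[t]]$,
the coefficient at $w$ in $(f-f')^\sharp$
has the same order in $t$ as $p(t,c(t))$,
for some polynomial $p$ of degree at most $2|w|n^2+1$.
This includes the case $w=\varepsilon$, where $p$ is linear.
As $\delta(0,0) \neq 0$, the set of solutions of $c=\Phi(t,c)$
is, near the origin, a smooth curve with local parameter $t$, given by the series $c(t)$.
The product of the degrees of the equations is at most $2^n$.
By Theorem~\ref{bezout},
the order of $p(t,c(t))$ is some $i \leqslant (2|w|n^2+1)2^n$.
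So the coefficient at $t^i w$ in $(f-f')^\sharp$ is nonzero,
and then $f-f'$ has a nonzero coefficient at some string of length $|w|+i$.
\end{proof}

The pieces can now be put together.

\begin{theorem}\label{equivalence_theorem}
Let two keyed weighted grammars of total size $n$ define different series.
Then these series differ on a string of length at most $2^{O(n)}$.
If both grammars are anchored, then they differ on a string of length at most $n^{O(1)}$.
The bounds do not depend on the weights.
\end{theorem}
\begin{proof}
Let $f \neq f'$ be the two series. Then $f^\sharp \neq f'^\sharp$.
By Lemma~\ref{parametrization_lemma}, both shifted series are parametrized with size $2^{O(n)}$.
By Lemma~\ref{main_lemma}, they differ on a string of length $2^{O(n)}$,
and Lemma~\ref{unshift_lemma} gives the first bound.
For anchored grammars, Lemma~\ref{main_lemma} applies to $f$ and $f'$ directly,
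with $s=O(n)$.
\end{proof}

The first bound is optimal up to the constant in the exponent,
already for unambiguous grammars with unique category assignment.

\begin{example}
Let $a_0 \triangleright p_0$,
let $a_i \triangleright (p_i/p_{i-1})/p_{i-1}$ for $1 \leqslant i \leqslant k$,
and let the target category be $p_k$.
This grammar has size $O(k)$ and defines one string, of length $2^{k+1}-1$.
Renaming $a_0$ gives an inequivalent grammar
that agrees with the first on all shorter strings.
\end{example}

\begin{corollary}\label{decidability_corollary}
Equality of the series defined by two keyed weighted grammars is decidable.
It can be tested in randomized exponential time,
and, for anchored grammars, in randomized polynomial time,
with one-sided error.
\end{corollary}
\begin{proof}
For decidability, compare the weights of all strings up to the bound
in Theorem~\ref{equivalence_theorem}.
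For the faster test, which is standard,
consider for each length $k$ up to that bound the commutative polynomial
\begin{equation*}
	\sum_{a_1, \ldots, a_k \in \Sigma} (f-f',\, a_1 \ldots a_k)\; x_{a_1,1} \cdots x_{a_k,k}.
\end{equation*}
It is zero if and only if the grammars agree on all strings of length $k$.
Its value at an integer point is computed in time polynomial in $k$ and in the size of the input,
by the usual dynamic programming over intervals of positions.
If the polynomial is nonzero, then, by the Schwartz--Zippel lemma,
its value at a random point with coordinates in $\{1, \ldots, 2k\}$
is nonzero with probability at least $\frac{1}{2}$.
\end{proof}

By Proposition~\ref{categorial_keyed}, this applies to categorial grammars.

\begin{corollary}
For categorial grammars with unique category assignment,
it is decidable whether two grammars give the same number of reduction trees to every string,
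and, if rational probabilities are attached to the rules,
whether they give every string the same probability.
For unambiguous grammars of this kind, equality of languages is decidable.
The same holds whenever every assigned category is the only category of some symbol.
\end{corollary}

The last consequence concerns grammars that need not be keyed.
A \emph{sentential form} is a string of terminal and nonterminal symbols
derivable from the initial symbol.
Equality of the sets of sentential forms of two context-free grammars
is undecidable~\cite{Blattner,Salomaa}.
Unambiguity makes this problem tractable.

\begin{corollary}
Given two unambiguous context-free grammars without empty rules and without useless symbols,
one can test in randomized polynomial time whether they have the same sentential forms.
If they do not, then there is a distinguishing sentential form of polynomial length.
\end{corollary}
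\begin{proof}
For each nonterminal symbol $A$, add a new terminal symbol $\overline{A}$
and a rule $A \to \overline{A}$;
nonterminal symbols with the same name in both grammars receive the same new symbol.
The resulting grammars are anchored, and they define the sentential forms.

They are also unambiguous.
Indeed, given two parse trees of the same string,
replace each subtree $A \to \overline{A}$ by a fixed parse tree for $A$ in the original grammar.
The two results have the same yield, so they coincide.
As there are no empty rules, a node is determined by its span and by the size of its subtree.
So the inserted subtrees are rooted at the same nodes, and the two given trees are equal.
It remains to apply Theorem~\ref{equivalence_theorem} and Corollary~\ref{decidability_corollary}.
\end{proof}

\section{The regularity problem}\label{section_regularity}

The \emph{rank} of a series $f$ is the dimension of the space spanned by its quotients,
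that is, the rank of the infinite matrix of coefficients $(f,uv)$.
The series of finite rank are exactly the rational series,
and they include the characteristic series of all regular languages~\cite{BR}.
For a parametrized series, a finite rank cannot be arbitrarily large.

\begin{lemma}\label{rank_lemma}
Let $f$ be parametrized with size $s$,
and let $r=O(m^2s^3)$ be the bound in Lemma~\ref{delta_lemma}.
If $f$ has finite rank, then its rank is at most $m^{r^3}$.
\end{lemma}
\begin{proof}
Extending the field changes neither the rank nor the parametrization,
so let $K$ be algebraically closed.
By Lemma~\ref{T_lemma}(\ref{T_span}),
the rank of $f$ is the dimension of the space $W$ spanned by all series $T_w f$.
The orders of the nonzero elements of a finite-dimensional space are bounded.
So, by~\eqref{eq_val_ord}, the number $d$ can be chosen to make $\pi$ injective on $W$.

Take $H$, $I$, $J$, $M$ and $\rho$ from Lemma~\ref{hankel_lemma}.
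If $\rho=0$, then $f=0$, so let $\rho \geqslant 1$.
Define $R_j=H[Ij,J]\, M^{-1}$ for $j \in \Gamma$,
and $R_w=R_{j_1} \cdots R_{j_k}$ for $w=j_1 \ldots j_k$.
By~\eqref{eq_hankel}, $H[I,jv]=R_j\, H[I,v]$ for all $v$. Therefore,
\begin{equation*}
	R_w M=H[I,wJ],
	\qquad
	\pi(T_w f)=H[\varepsilon,J]\; M^{-1} R_w\, H[I,\varepsilon].
\end{equation*}
Let $\mathcal{A}$ be the $K$-algebra spanned by all matrices $R_w$.
By the first equality, the entries of all matrices in $\mathcal{A}M$ lie in $\pi(W)$,
and so $\mathcal{A}$ is finite-dimensional.
By the second equality, it is sufficient to prove
that $\mathcal{A}$ is spanned by the matrices $R_w$ with $|w|<\rho^3$,
for there are fewer than $m^{r^3}$ such strings.

Let $\mathcal{N}$ be the radical of $\mathcal{A}$, which is a nilpotent ideal.
The right subspaces $\mathcal{N}^i D^\rho$ of $D^\rho$ strictly decrease until they reach zero,
and hence $\mathcal{N}^\rho=0$.
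The quotient $\mathcal{A}/\mathcal{N}$ is a product of full matrix algebras over $K$,
of some orders $n_1, \ldots, n_k$.
Its $\sum_i n_i$ diagonal matrix units lift to nonzero orthogonal idempotents in $\mathcal{A}$.
These act on $D^\rho$, so $\sum_i n_i \leqslant \rho$,
and the dimension of $\mathcal{A}/\mathcal{N}$ is at most $\rho^2$.
Consequently, this quotient is spanned by the images of $R_w$ with $|w|<\rho^2$.

Now split any string of length $\rho^3$ into $\rho$ blocks $u_1, \ldots, u_\rho$ of length $\rho^2$.
For each block, there is a linear combination $Q_i$ of matrices $R_w$ with $|w|<\rho^2$,
such that $R_{u_i}-Q_i \in \mathcal{N}$.
Then $(R_{u_1}-Q_1) \cdots (R_{u_\rho}-Q_\rho)=0$.
Expanding this product expresses $R_{u_1 \ldots u_\rho}$
through the matrices of shorter strings, as required.
\end{proof}

\begin{theorem}
If an unambiguous keyed grammar of size $n$ defines a regular language,
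then this language is recognized by a deterministic finite automaton
with at most $2^{2^{2^{O(n)}}}$ states.
Consequently, regularity is decidable for unambiguous keyed grammars,
and, in particular, for unambiguous categorial grammars with unique category assignment.
\end{theorem}
\begin{proof}
Let all weights be 1, so that the grammar defines the characteristic series $f$ of its language.
If the language is regular, then $f=\alpha(1-\sum_a a\,\mu_a)^{-1}\beta$
for some constant matrices $\alpha$, $\mu_a$ and $\beta$.
Substituting $t+a$ for $a$ shows that $f^\sharp$ is rational over $\QQ((t))$.
By Lemmas~\ref{parametrization_lemma} and~\ref{rank_lemma},
the rank of $f^\sharp$ is at most some $k=2^{2^{O(n)}}$.

Every minor of the matrix of coefficients $(f,uv)$
is the value at $t=0$ of the corresponding minor for $f^\sharp$.
So the rank of $f$ is at most $k$ as well.
A matrix of zeroes and ones of rank at most $k$ has at most $2^k$ distinct rows,
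and these rows are the states of the minimal automaton.

To decide regularity, try all automata with at most $2^k$ states.
Each of them can be compared with the grammar,
because equivalence of an unambiguous grammar and a finite automaton
is decidable~\cite{Semenov,SS}.
\end{proof}

\section{Conclusion}

Unique category assignment does not make the recognition of strings any easier~\cite{VO},
but it does make grammars comparable:
the weights they give to strings can be tested for equality,
and, in the absence of structural ambiguity, so can the languages.

Two questions are left open.
The first is whether equality of languages is decidable
for \emph{ambiguous} grammars with unique category assignment.
Here the present method gives no answer,
since equal languages need not come with equal numbers of parse trees.
The second is the equivalence problem for all unambiguous context-free grammars.
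Every such grammar becomes anchored when one new symbol is added for each nonterminal symbol,
but two equivalent grammars may cease to be equivalent after this extension.
The keys were used only to find coordinates in which a series is rational,
and such coordinates cannot be expected for an arbitrary grammar.
A solution in the general case along these lines
would need substitutes for Lemmas~\ref{gap_lemma} and~\ref{hankel_lemma}
that do not rely on a parametrization.

\end{document}
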